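# Chebyshev formulas for the joint distribution of linear and cyclic permutation statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tirrell and Zhuang expressed the distribution of peaks, double ascents and double descents in terms of Chebyshev polynomials, and gave a separate formula for the cyclic versions of these statistics. We prove one Chebyshev formula for the joint distribution of all six statistics on the same permutation, and refine it by cycle type. We also lift both of their formulas to $q$-Chebyshev polynomials and to quasisymmetric functions. The results refine theorems of Gessel–Reutenauer, Gessel–Zhuang, Cooper–Jones–Zhuang, Shareshian–Wachs and Foata–Han.

## 1. Introduction

### 1.1 The Tirrell–Zhuang formulas

Let $\pi\in\mathfrak S_n$ and put $\pi(0)=\pi(n+1)=\infty$. The letter $\pi(i)$ is a *peak*, *valley*, *double ascent* or *double descent* according as $\pi(i-1),\pi(i),\pi(i+1)$ has the shape up-down, down-up, up-up or down-down. The *cyclic* versions are defined for non-fixed points $i$ by the shape of $\pi^{-1}(i),i,\pi(i)$. In the usual notation,
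$$\mathrm{val}=\mathrm{pk}+1,\quad \mathrm{cval}=\mathrm{cpk},\quad \mathrm{des}=\mathrm{pk}+\mathrm{ddes},\quad \mathrm{exc}=\mathrm{cpk}+\mathrm{cdasc}$$
for $n\ge 1$. Define the linear and cyclic weights
$$\mathrm{lw}(\pi)=s^{\mathrm{pk}(\pi)}u^{\mathrm{dasc}(\pi)}v^{\mathrm{ddes}(\pi)},\qquad \mathrm{cw}(\pi)=s^{\mathrm{cpk}(\pi)}u^{\mathrm{cdasc}(\pi)}v^{\mathrm{cddes}(\pi)}.$$
A sum $\sum_\pi$ runs over all permutations of all sizes $n\ge0$, and $n$ denotes the size of $\pi$. We write $z^\pi=\prod_i z_i^{m_i}$ if $\pi$ has $m_i$ cycles of length $i$.

The Chebyshev polynomials $U_k=U_k(\delta,\tau)$ are defined by $U_{-1}=0$, $U_0=1$ and $U_k=2\tau U_{k-1}-\delta U_{k-2}$. Put
$$V=\sum_{n\ge0}U_n\Big(s,\frac{u+v}2\Big)\frac{x^{n+2}}{(n+2)!}.$$
The main theorem of Tirrell and Zhuang [TZ, Theorems 3 and 4] and its cyclic analogue [TZ, Section 4.1] are
$$\sum_{\pi\ne\emptyset}\mathrm{lw}(\pi)\frac{x^n}{n!}=\frac{V'}{1-sV},\qquad \sum_\pi \mathrm{cw}(\pi)\,r^{\mathrm{fix}(\pi)}\frac{x^n}{n!}=\frac{e^{rx}}{1-sV}.\tag{1}$$
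Equivalent closed forms go back to Carlitz–Scoville [CS] and Zeng [Ze].

### 1.2 The best previous results

We use three subsets of $[n-1]$. The first is the descent set $\mathrm{Des}(\pi)$, whose sum is $\mathrm{maj}(\pi)$. The second is $\mathrm{Bdes}(\pi)=\{i:\pi(i)\ge\pi(i+1)+2\}$, whose sum we call $\mathrm{bmaj}(\pi)$. The third is the set $\mathrm{Dex}(\pi)$ of [SW1]: put a bar on each letter $\pi(i)>i$, and take the descent set in the order $\bar1<\dots<\bar n<1<\dots<n$.

* **Linear statistics with cycle type.** Gessel and Reutenauer [GR] determined the distribution of $\mathrm{Des}$ on each conjugacy class. Gessel and Zhuang [GZ] gave an explicit formula for $(\mathrm{pk},\mathrm{des},\text{cycle type})$. Adin, Elizalde, Gessel and Roichman [AEGR] refined [GR] by fixing the order type of every cycle. Their formula takes the descent sets of the individual cycles as input.
* **Cyclic statistics with cycle type.** Cooper, Jones and Zhuang [CJZ] determined the distribution of $(\mathrm{cval},\mathrm{exc},\text{cycle type})$.
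* **Mixed distributions.** Shareshian and Wachs [SW1] treated $(\mathrm{Dex},\mathrm{exc})$ with fixed points or cycle type, and hence $(\mathrm{maj},\mathrm{exc},\mathrm{fix})$. Foata and Han [FH] found the distribution of $(\mathrm{des},\mathrm{maj},\mathrm{exc},\mathrm{fix})$. The pair $(\mathrm{Bdes}(\pi^{-1}),\mathrm{des}(\pi))$ is treated in [SW2].
* **Other statistics.** Refinements by inversions, records, crossings, nestings or alignments appear in [Zh, Ji, DLP, SZ, XZ, LZ]. These go in a different direction, and our results do not subsume them.

To our knowledge, no previous formula gives $\mathrm{cpk}$ jointly with any of $\mathrm{pk}$, $\mathrm{des}$ or $\mathrm{maj}$, or gives $\mathrm{pk}$ jointly with $\mathrm{exc}$.

### 1.3 New results

We encode the linear statistics as in [GZ]. Put $\Theta(\emptyset)=1/(1-t)$, and for $n\geq1$ put
$$\Theta(\pi)=\frac{t(a+b)}{(1-t)^{n+1}}\,\big(t(a+b)^2\big)^{\mathrm{pk}(\pi)}(a+bt)^{\mathrm{dasc}(\pi)}(at+b)^{\mathrm{ddes}(\pi)}.$$
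This loses no information. Indeed, $\Theta(\pi)$ is homogeneous of degree $n$ in $a,b$, and the polynomials $t(a+b)^2$, $a+bt$, $at+b$ are algebraically independent.

Let $p(x)=(1-ux)(1-vx)$, and set
$$\delta=p(a)p(-b),\qquad 2\tau=p(a)+p(-b)-s(a+b)^2,\qquad \kappa=(1+ub)\big(1+vb-sa(a+b)\big),$$
$$\Delta_k=\frac{U_k(\delta,\tau)-\kappa\,U_{k-1}(\delta,\tau)}{p(a)^k}.$$

**Theorem 1 (linear and cyclic statistics together).** We have
$$\sum_\pi\Theta(\pi)\,\mathrm{cw}(\pi)\,r^{\mathrm{fix}(\pi)}=\sum_{k\ge0}\Big(\frac{1+rb}{1-ra}\Big)^k\frac{t^k}{\Delta_k}.\tag{2}$$
More generally, let $L_{k,m}$ be the part of $-\log\Delta_k$ of degree $m$ in $a,b$. Let $L_{k,m}^{[d]}$ be its image under $(a,b,s,u,v)\mapsto(a^d,-(-b)^d,s^d,u^d,v^d)$. Then, with $\mu$ the Möbius function,
$$\sum_\pi\Theta(\pi)\,\mathrm{cw}(\pi)\,z^\pi=\sum_{k\ge0}t^k\Big(\frac{1+z_1b}{1-z_1a}\Big)^k\exp\Big(\sum_{m\ge2}\sum_{d,j\ge1}\frac{\mu(d)}{dj}\,z_{dm}^{\,j}\,L_{k,m}^{[dj]}\Big).\tag{3}$$

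Thus (3) determines the joint distribution of
$$(\mathrm{pk},\mathrm{dasc},\mathrm{ddes},\mathrm{cpk},\mathrm{cdasc},\mathrm{cddes},\text{cycle type}).$$
Both distributions in (1) are marginals of it, as are those of [GZ] and [CJZ] quoted above.

The next theorem keeps the exact form of (1). Define $q$-Chebyshev polynomials by $Q_0=1$, $Q_1=u+v$ and
$$Q_n=(u+v)Q_{n-1}-\big(uv+(s-uv)q^n\big)Q_{n-2}.\tag{4}$$
With $[n]_q!=\prod_{i=1}^n(1-q^i)/(1-q)$, put
$$V_q=\sum_{n\ge0}Q_n\frac{x^{n+2}}{[n+2]_q!},\qquad V_q'=\sum_{n\ge0}Q_n\frac{x^{n+1}}{[n+1]_q!},\qquad \exp_q(x)=\sum_{n\ge0}\frac{x^n}{[n]_q!}.$$

**Theorem 2 ($q$-analogues).** We have
$$\sum_{\pi\neq\emptyset}\mathrm{lw}(\pi)\,q^{\mathrm{bmaj}(\pi^{-1})}\frac{x^n}{[n]_q!}=\frac{V_q'}{1-sV_q},$$
$$\sum_\pi\mathrm{cw}(\pi)\,r^{\mathrm{fix}(\pi)}q^{\mathrm{maj}(\pi)-\mathrm{exc}(\pi)}\frac{x^n}{[n]_q!}=\frac{\exp_q(rx)}{1-sV_q}.$$

The case $q=1$ is (1). The case $s=uv$ gives the $q$-Eulerian formulas of [SW2] and [SW1].

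Both theorems follow from identities that record entire descent sets. For $S\subseteq[n-1]$, let
$$F_{n,S}=\sum_{\substack{i_1\le\dots\le i_n\\ j\in S\Rightarrow i_j<i_{j+1}}}x_{i_1}\cdots x_{i_n},\qquad H(r)=\prod_{i\ge1}\frac1{1-rx_i}.$$
The $F_{n,S}$ form a basis of the ring of quasisymmetric functions.

For a word $W=W_1\cdots W_m$ in two letters $A,B$, let $S_{AB}(W)=\{j:W_jW_{j+1}=AB\}$, and define $S_{AA},S_{BA},S_{BB}$ likewise. Put
$$\mathrm{wt}(W)=u^{|S_{AA}(W)|}\,v^{|S_{BB}(W)|}\,(uv-s)^{|S_{BA}(W)|}.$$
Let $\mathcal W$ be the set of words that begin with $A$ and end with $B$. Writing $m$ for the length of $W$, define
$$\mathbf V=\sum_{W\in\mathcal W}\mathrm{wt}(W)F_{m,S_{BA}(W)},\qquad \mathbf V'=\sum_{W\in\mathcal W}\mathrm{wt}(W)F_{m-1,S_{BA}(W)},$$
$$\widehat{\mathbf V}=\sum_{W\in\mathcal W}\mathrm{wt}(W)F_{m,S_{AB}(W)}.$$

**Theorem 3 (quasisymmetric form).** We have
$$\sum_{\pi\ne\emptyset}\mathrm{lw}(\pi)\,F_{n,\mathrm{Bdes}(\pi^{-1})}=\frac{\mathbf V'}{1-s\mathbf V},\tag{5}$$
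$$\sum_\pi\mathrm{cw}(\pi)\,r^{\mathrm{fix}(\pi)}F_{n,\mathrm{Dex}(\pi)}=\frac{H(r)}{1-s\mathbf V},\tag{6}$$
$$\sum_\pi\mathrm{cw}(\pi)\,r^{\mathrm{fix}(\pi)}F_{n,\mathrm{Des}(\pi)}=\frac{H(r)}{1-s\widehat{\mathbf V}}.\tag{7}$$
Moreover, let $\mathbf L_m$ be the part of $-\log(1-s\widehat{\mathbf V})$ of degree $m$ in the $x_i$. Let $\psi_d$ raise each of $s,u,v,x_1,x_2,\dots$ to the $d$th power. Then
$$\sum_\pi\mathrm{cw}(\pi)\,z^\pi F_{n,\mathrm{Des}(\pi)}=H(z_1)\exp\Big(\sum_{m\ge2}\sum_{d,j\ge1}\frac{\mu(d)}{dj}\,z_{dm}^{\,j}\,\psi_{dj}\mathbf L_m\Big).\tag{8}$$
The same formula holds with $\mathrm{Dex}$ and $\mathbf V$ in place of $\mathrm{Des}$ and $\widehat{\mathbf V}$.

At $s=u=v=1$, the series (8) is that of [GR]. At $s=uv$, only the words $A^iB^j$ survive, and (6) becomes the main theorem of [SW1]. In general $\mathbf V$ is not symmetric, since its degree-four part is $(u^2+uv+v^2)F_{4,\emptyset}+(uv-s)F_{4,\{2\}}$. We therefore work with ordered products of $2\times2$ matrices in place of symmetric functions.

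We also obtain a refinement of the Foata–Han theorem, which is the case $s=uv$ of the following. Here $(t;q)_k=\prod_{i=0}^{k-1}(1-tq^i)$.

**Corollary 4.** We have
$$\sum_\pi\mathrm{cw}(\pi)\,r^{\mathrm{fix}(\pi)}t^{\mathrm{des}(\pi)}q^{\mathrm{maj}(\pi)}\frac{x^n}{(t;q)_{n+1}}=\sum_{k\ge0}\frac{t^k}{(rx;q)_{k+1}\,(1-s\widehat V_k)},$$
where, writing $\Sigma S$ for the sum of the elements of $S$,
$$\widehat V_k=\sum_{W\in\mathcal W}\mathrm{wt}(W)\,q^{\Sigma S_{AB}(W)}\binom{k+m-|S_{AB}(W)|}{m}_{q}x^m .$$

**Sources of the methods.** We use the Gessel–Reutenauer bijection [GR]. The idea of reading excedances from necklaces comes from [SW1, FH]. The link between big descents and words without equal neighbours comes from [SW2]. Signed alphabets come from Stembridge's enriched $P$-partitions [St]. All identities are identities of formal power series.

## 2. Matrix products

Identify the letters $A,B$ with the matrices
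$$A=\begin{pmatrix}0&0\\1&u\end{pmatrix},\qquad B=\begin{pmatrix}0&-s\\0&v\end{pmatrix}.$$
Their sum is the companion matrix of the Chebyshev recurrence underlying (1). Put
$$X(x)=(I-xA)^{-1}=\begin{pmatrix}1&0\\ \frac{x}{1-ux}&\frac1{1-ux}\end{pmatrix},\qquad Y(x)=(I-xB)^{-1}=\begin{pmatrix}1&\frac{-sx}{1-vx}\\0&\frac1{1-vx}\end{pmatrix}.$$
For any matrix series $G(x)=I+G_1x+G_2x^2+\cdots$, write
$$\langle G\rangle=\cdots G(x_3)G(x_2)G(x_1).$$
Let $e_1,e_2$ be the standard column vectors.

**Lemma 5.** We have $\langle YX\rangle e_1=(1-s\mathbf V,\ \mathbf V')^{\mathsf T}$ and $\langle XY\rangle_{11}=1-s\widehat{\mathbf V}$.

*Proof.* Expand the geometric series in $\langle YX\rangle$ and read each matrix product from right to left. Each variable $x_i$ contributes some $A$'s followed by some $B$'s. So two consecutive letters can carry the same variable unless they read $BA$. Hence
$$\langle YX\rangle=\sum_W W_m\cdots W_1\,F_{m,S_{BA}(W)},$$
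summed over all words, including the empty one. The same expansion holds for $\langle XY\rangle$ with $S_{AB}$ in place of $S_{BA}$.

With $e_*=(-s,v)^{\mathsf T}$ we have
$$Be_1=0,\quad Ae_1=e_2,\quad Ae_2=ue_2,\quad Be_2=e_*,\quad Be_*=ve_*,\quad Ae_*=(uv-s)e_2.$$
So $W_m\cdots W_1e_1$ vanishes if $W_1=B$. If $W_1=A$, it equals $\mathrm{wt}(W)e_2$ when $W_m=A$, and $\mathrm{wt}(W)e_*$ when $W_m=B$. Taking first coordinates gives both $(1,1)$ entries.

In either case with $W_1=A$, the second coordinate is $\mathrm{wt}(WB)$. Also $S_{BA}(WB)=S_{BA}(W)$, and $WB$ runs over $\mathcal W$. So the second coordinate of $\langle YX\rangle e_1$ is $\mathbf V'$. ∎

A *signed alphabet* $\mathcal A$ is a finite or infinite list of letters $1<2<\cdots$, where each letter $c$ has a sign and a weight $\xi_c$. A weakly increasing map $f:[n]\to\mathcal A$ is *$S$-compatible* if, whenever $f(j)=f(j+1)$, this letter is positive for $j\notin S$ and negative for $j\in S$. Define a linear map by
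$$\varphi_{\mathcal A}(F_{n,S})=\sum_{f\ S\text{-compatible}}\xi_{f(1)}\cdots\xi_{f(n)}.$$
The next lemma is standard in substance. We prove it in the form needed.

**Lemma 6.** The map $\varphi_{\mathcal A}$ is a ring homomorphism. Applied entrywise, it satisfies $\varphi_{\mathcal A}\langle G\rangle=\cdots G_{[2]}G_{[1]}$, where $G_{[c]}=G(\xi_c)$ if $c$ is positive and $G_{[c]}=G(-\xi_c)^{-1}$ if $c$ is negative.

*Proof.* Given a function from a finite set of integers to $\mathcal A$, list the integers in order of their labels. List them increasingly within a positive label and decreasingly within a negative one. This identifies such functions with pairs $(\sigma,f)$, where $\sigma$ is an arrangement of the set and $f$ is $\mathrm{Des}(\sigma)$-compatible.

Write $F_\sigma=F_{|\sigma|,\mathrm{Des}(\sigma)}$. Restricting a function on a disjoint union to its two parts gives
$$\varphi_{\mathcal A}(F_\sigma)\,\varphi_{\mathcal A}(F_{\sigma'})=\sum_{\rho}\varphi_{\mathcal A}(F_\rho),$$
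where $\rho$ runs over the shuffles of the disjoint arrangements $\sigma,\sigma'$. For the all-positive alphabet with weights $x_c$, this is the multiplication rule of the $F$'s themselves. So $\varphi_{\mathcal A}$ is multiplicative.

If $D\subseteq[n-1]$ cuts $[n]$ into intervals of sizes $n_1,\dots,n_l$, put
$$M_{n,D}=\sum_{i_1<\dots<i_l}x_{i_1}^{n_1}\cdots x_{i_l}^{n_l}=\sum_{S\supseteq D}(-1)^{|S\setminus D|}F_{n,S}.$$
Then $\langle G\rangle=\sum_{n,D}G_{n_l}\cdots G_{n_1}M_{n,D}$.

Fix a weakly increasing $f:[n]\to\mathcal A$. Let $J=\{j:f(j)<f(j+1)\}$, and let $E$ be the set of $j$ for which $f(j)=f(j+1)$ is negative. Then $f$ is $S$-compatible exactly when $E\subseteq S\subseteq E\cup J$. So $f$ occurs in $\varphi_{\mathcal A}(M_{n,D})$ with coefficient
$$\sum_{D\cup E\subseteq S\subseteq J\cup E}(-1)^{|S\setminus D|}=\begin{cases}(-1)^{|E\setminus D|}&\text{if }J\subseteq D\subseteq J\cup E,\\0&\text{otherwise.}\end{cases}$$
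The coefficient of $f$ in $\varphi_{\mathcal A}\langle G\rangle$ is therefore an ordered product over the fibres of $f$. A positive fibre of size $m$ contributes $G_m$. A negative fibre of size $m$ contributes
$$\sum_{l}\ \sum_{\substack{m_1+\dots+m_l=m\\ m_i\ge1}}(-1)^{m-l}G_{m_l}\cdots G_{m_1}=[x^m]\,G(-x)^{-1}.$$
Summing over $f$ proves the claim. ∎

The all-negative alphabet with weights $x_c$ gives the ring involution $\omega:F_{n,S}\mapsto F_{n,[n-1]\setminus S}$.

## 3. A transfer matrix for words and necklaces

A *necklace* is a nonempty word up to rotation. It is *primitive* if the word is not a proper power. The unique factorization of words into Lyndon words gives the classical identity
$$\prod_{N\text{ primitive}}\frac1{1-w(N)}=\frac1{1-\sum_c w(c)}\tag{9}$$
for any alphabet with multiplicative, formally summable weights $w$ of positive degree.

A *run* is a maximal constant factor $c^j$ of a word or of a nonconstant necklace. Classify each run as a double ascent, double descent, peak or valley by comparing $c$ with the letters just before and just after the run. Words are bordered by $\infty$ on both sides.

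Give each run a weight of degree $j$ that depends only on $c$, $j$ and its type. The weight $w$ of a word or necklace is the product of the weights of its runs. Let $\alpha_c,\beta_c,\gamma_c,\nu_c$ be the sums over $j\ge1$ of the weights of $c^j$ as a double ascent, double descent, peak and valley, respectively. Put
$$T_c=\begin{pmatrix}1&-\gamma_c\\ \nu_c&(1+\alpha_c)(1+\beta_c)-\gamma_c\nu_c\end{pmatrix}.$$

**Lemma 7.** On the alphabet $[k]$, let $R_k$ be the total weight of all nonempty words. Let $Z_k=\prod_N(1-w(N))^{-1}$, where $N$ runs over the primitive necklaces of length at least 2. Then
$$T_k\cdots T_1e_1=Z_k^{-1}\,(1,R_k)^{\mathsf T}.$$

*Proof.* We have $R_0=0$ and $Z_0=1$. Now adjoin the largest letter $k$.

A nonconstant necklace containing $k$ splits uniquely into a cyclic sequence of blocks $k^jy$, where $j\ge1$ and $y$ is a nonempty word on $[k-1]$. The necklace is primitive exactly when the cyclic sequence of blocks is primitive. Each run $k^j$ is a peak, and it acts as $\infty$ for the neighbouring words $y$. So the blocks have total weight $\gamma_kR_{k-1}$, and (9) gives
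$$Z_k=\frac{Z_{k-1}}{1-\gamma_kR_{k-1}}.$$

A word consisting only of $k$'s is a single valley. Every other nonempty word is a sequence of one or more nonempty words on $[k-1]$, separated by peak runs of $k$. It may also have an initial run of $k$, which is a double descent, and a final run of $k$, which is a double ascent. Hence
$$R_k=\nu_k+\frac{(1+\alpha_k)(1+\beta_k)R_{k-1}}{1-\gamma_kR_{k-1}}.$$
Therefore $T_k(1,R_{k-1})^{\mathsf T}=(1-\gamma_kR_{k-1})(1,R_k)^{\mathsf T}$, and the lemma follows by induction. ∎

## 4. Proof of Theorem 3

### 4.1 The linear formula (5)

Give weight $0$ to all runs of length at least 2. Give the runs of length 1 the weights $\alpha_c=ux_c$, $\beta_c=vx_c$, $\gamma_c=sx_c$ and $\nu_c=x_c$. Then
$$T_c=(I+x_cA)(I+x_cB)=\big(Y(-x_c)X(-x_c)\big)^{-1}.$$
By Lemma 6, $\cdots T_2T_1=\omega\langle YX\rangle$. Let $R$ be the total weight of the nonempty words without equal neighbours. Letting $k\to\infty$ in Lemma 7 and using Lemma 5, we get
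$$R=\omega\Big(\frac{\mathbf V'}{1-s\mathbf V}\Big).\tag{10}$$

Standardize a word $y=y_1\cdots y_n$ to a permutation $\pi$ by numbering its letters in increasing order, with equal letters numbered from right to left. Put $f(j)=y_{\pi^{-1}(j)}$. The words with standardization $\pi$ correspond to the weakly increasing $f$ for which $f(j)=f(j+1)$ implies $\pi^{-1}(j)>\pi^{-1}(j+1)$.

Equal neighbours in $y$ receive consecutive numbers. So $y$ has no equal neighbours exactly when $f(j)=f(j+1)$ implies $j\in\mathrm{Bdes}(\pi^{-1})$. Such a word has the same up-down pattern as $\pi$. Thus
$$R=\sum_{\pi\ne\emptyset}\mathrm{lw}(\pi)\,F_{n,[n-1]\setminus\mathrm{Bdes}(\pi^{-1})}.$$
Applying $\omega$ and using (10) proves (5).

### 4.2 Labelled permutations

A *labelled permutation* is a pair $(\pi,f)$ in which $f:[n]\to\{0,\dots,k\}$ is weakly increasing and $f(i)<f(i+1)$ for all $i\in\mathrm{Des}(\pi)$. We use the following result; see [GR, Lemmas 3.2 and 3.4], or [AEGR, Section 2.1] for this orientation of the cycles.

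> **Gessel–Reutenauer bijection.** Replace each cycle $(i,\pi(i),\pi^2(i),\dots)$ by the necklace $(f(i),f(\pi(i)),f(\pi^2(i)),\dots)$. This is a bijection from labelled permutations to finite multisets of primitive necklaces on $\{0,\dots,k\}$.

Give $(\pi,f)$ the weight
$$\mathrm{cw}(\pi)\prod_{\pi(i)>i}\xi_{f(i)}\prod_{\pi(i)<i}\eta_{f(i)}\prod_{\pi(i)=i}\rho_{f(i)}.\tag{11}$$
We show that this weight can be read from the necklaces.

Consider a run $c^j$ in a necklace of length at least 2. It comes from consecutive elements $i_1,\dots,i_j$ of a cycle. Put $i_0=\pi^{-1}(i_1)$ and $i_{j+1}=\pi(i_j)$. Since $f$ is weakly increasing, $i_0<i_1$ exactly when the preceding letter is less than $c$. Likewise $i_j<i_{j+1}$ exactly when the following letter is greater than $c$. Since $\pi$ is increasing on $f^{-1}(c)$,
$$i_h<i_{h+1}\iff i_{h+1}<i_{h+2}\qquad(1\le h<j).$$
So $i_1,\dots,i_{j+1}$ is monotone. It follows that the cyclic type of $i_1$ is the type of the run. The elements $i_2,\dots,i_j$ are all cyclic double ascents if the following letter exceeds $c$, and are all cyclic double descents otherwise. The run therefore contributes the following factor to (11):

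| double ascent | double descent | peak | valley |
|---|---|---|---|
| $(u\xi_c)^j$ | $(v\eta_c)^j$ | $s\eta_c(v\eta_c)^{j-1}$ | $\xi_c(u\xi_c)^{j-1}$ |

Summing over $j$ gives
$$T_c=\begin{pmatrix}1&\dfrac{-s\eta_c}{1-v\eta_c}\\[2mm] \dfrac{\xi_c}{1-u\xi_c}&\dfrac{1-s\xi_c\eta_c}{(1-u\xi_c)(1-v\eta_c)}\end{pmatrix}=X(\xi_c)Y(\eta_c).$$
Necklaces of length 1 correspond to fixed points. By the bijection and Lemma 7, the total weight of all labelled permutations is
$$\frac{\prod_{c=0}^k(1-\rho_c)^{-1}}{\big[X(\xi_k)Y(\eta_k)\cdots X(\xi_0)Y(\eta_0)\big]_{11}}.\tag{12}$$

### 4.3 The cyclic formulas (6) and (7)

It suffices to work with finitely many variables $x_1,\dots,x_k$. Put $x_0=x_{k+1}=0$.

For (7), take $\xi_c=\eta_c=x_c$ and $\rho_c=rx_c$. The sum of (11) over $f$ is $\mathrm{cw}(\pi)r^{\mathrm{fix}(\pi)}F_{n,\mathrm{Des}(\pi)}$. The denominator of (12) is $\langle XY\rangle_{11}$, so Lemma 5 gives (7).

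For (6), let $\chi(i)=1$ if $\pi(i)>i$, and $\chi(i)=0$ otherwise. We claim that
$$\mathbf 1_{i\in\mathrm{Dex}(\pi)}=\mathbf 1_{i\in\mathrm{Des}(\pi)}+\chi(i+1)-\chi(i).\tag{13}$$
This is clear when $\chi(i)=\chi(i+1)$. If $\chi(i)=1$ and $\chi(i+1)=0$, then $\pi(i)\ge i+1\ge\pi(i+1)$, so $i$ lies in $\mathrm{Des}$ but not in $\mathrm{Dex}$. In the remaining case $\pi(i)\le i<\pi(i+1)$, so $i$ lies in $\mathrm{Dex}$ but not in $\mathrm{Des}$.

Take $\xi_c=x_{c+1}$, $\eta_c=x_c$ and $\rho_c=rx_c$. Then (11) becomes $\mathrm{cw}(\pi)r^{\mathrm{fix}(\pi)}\prod_i x_{g(i)}$, where $g=f+\chi$. By (13), the inequalities on $f$ say exactly that $g$ is weakly increasing, and strictly increasing at $\mathrm{Dex}(\pi)$. Terms in which $g$ takes a value outside $[k]$ vanish. Every such $g$ with values in $[k]$ occurs once, because $g-\chi$ has values in $\{0,\dots,k\}$.

So the sum of (11) over $f$ is $\mathrm{cw}(\pi)r^{\mathrm{fix}(\pi)}F_{n,\mathrm{Dex}(\pi)}$. The matrix product in (12) is now
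$$X(0)\,Y(x_k)X(x_k)\cdots Y(x_1)X(x_1)\,Y(0)=\langle YX\rangle,$$
and Lemma 5 gives (6).

### 4.4 The cycle type formula (8)

Use either substitution from Section 4.3. Each necklace weight $w(N)$ is then zero or a monomial in $s,u,v,x_1,x_2,\dots$, so $w(N)^j=\psi_jw(N)$. For $m\ge2$, let $C_m$ be the total weight of the primitive necklaces of length $m$, and put $C_1=0$. The bijection preserves cycle lengths, so the left side of (8) equals
$$H(z_1)\prod_{|N|\ge2}\frac1{1-z_{|N|}w(N)}=H(z_1)\exp\Big(\sum_{m\ge2}\sum_{j\ge1}\frac{z_m^j}{j}\,\psi_jC_m\Big).\tag{14}$$
Set $z_m=1$ for all $m\ge2$ and compare with (7), or with (6) in the $\mathrm{Dex}$ case. This gives $\mathbf L_m=\sum_{j\mid m}\frac1j\psi_jC_{m/j}$. Since $\psi_d\psi_j=\psi_{dj}$, Möbius inversion yields
$$C_m=\sum_{d\mid m}\frac{\mu(d)}d\,\psi_d\mathbf L_{m/d}.$$
Substituting this in (14), and noting that $\mathbf L_1=0$, proves (8) and its $\mathrm{Dex}$ version. ∎

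## 5. Proof of Theorem 1

Let $\varphi_k$ be the homomorphism of Lemma 6 for the signed alphabet
$$1^-<1^+<2^-<2^+<\dots<k^-<k^+,$$
in which positive letters have weight $a$ and negative letters have weight $b$. The next identity is due to Stembridge [St] for $a=b$, and is equivalent to identities in [Zh, GZ] in general.

**Lemma 8.** For every $\pi$, we have $\sum_{k\ge0}t^k\varphi_k(F_{n,\mathrm{Des}(\pi)})=\Theta(\pi)$.

*Proof.* The case $n=0$ is clear. For $n\ge1$, write $f(j)=l_j^{\epsilon_j}$ and fix the signs $\epsilon_j$. Compatibility says that $1\le l_1\le\dots\le l_n\le k$, where $l_j<l_{j+1}$ is forced in exactly two cases:

* $\pi(j)<\pi(j+1)$ and $\epsilon_{j+1}=-$;
* $\pi(j)>\pi(j+1)$ and $\epsilon_j=+$.

If $h$ strict inequalities are forced, the sum of $t^k$ over $k$ and the $l_j$ is $t^{1+h}/(1-t)^{n+1}$.

Charge each forced inequality to the larger of $\pi(j)$ and $\pi(j+1)$. A valley is never charged, and a peak is charged exactly once. A double ascent is charged when its sign is negative, and a double descent when its sign is positive. Summing over the signs gives the factors $a+b$, $t(a+b)$, $a+bt$ and $at+b$, respectively. Now use $\mathrm{val}=\mathrm{pk}+1$. ∎

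By Lemma 6, $\varphi_kH(r)=\big((1+rb)/(1-ra)\big)^k$ and
$$\varphi_k\langle XY\rangle=\big(X(a)Y(a)(I+bB)(I+bA)\big)^k=p(a)^{-k}K^k,$$
where
$$K=\begin{pmatrix}p(a)&-sa(1-ua)\\a(1-va)&1-sa^2\end{pmatrix}\begin{pmatrix}1-sb^2&-sb(1+ub)\\b(1+vb)&p(-b)\end{pmatrix}.$$
The two factors have determinants $p(a)$ and $p(-b)$, so $\det K=\delta$. Multiplying them gives
$$K_{11}=(1-ua)\big(1-va-sb(a+b)\big),\qquad K_{22}=\kappa,$$
and hence $\operatorname{tr}K=2\tau$.

By the Cayley–Hamilton theorem, $(K^k)_{11}$ satisfies the recurrence of $U_k(\delta,\tau)$. Its initial values are $1$ and $2\tau-\kappa$, so $(K^k)_{11}=U_k-\kappa U_{k-1}$. Lemma 5 now gives
$$\varphi_k(1-s\widehat{\mathbf V})=\Delta_k.$$
Apply $\sum_kt^k\varphi_k$ to (7) and use Lemma 8. This proves (2).

For (3), let $G^{(d)}(x)$ be $X(x)Y(x)$ with $s,u,v$ replaced by their $d$th powers. Then $\psi_d\langle XY\rangle=\langle G^{(d)}(x^d)\rangle$. By Lemma 6, its image under $\varphi_k$ is
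$$\Big(G^{(d)}(a^d)\,G^{(d)}\big((-b)^d\big)^{-1}\Big)^k .$$
This is $\varphi_k\langle XY\rangle$ after the substitution $(a,b,s,u,v)\mapsto(a^d,-(-b)^d,s^d,u^d,v^d)$. Taking $-\log$ of the $(1,1)$ entry and extracting degree $dm$ gives $\varphi_k\psi_d\mathbf L_m=L_{k,m}^{[d]}$. Applying $\sum_kt^k\varphi_k$ to (8) now proves (3). ∎

## 6. Proofs of Corollary 4 and Theorem 2

Substitute $(x_1,\dots,x_{k+1})=(q^kx,\dots,qx,x)$, and set the other variables to zero. In $F_{n,S}$, the exponents of $q$ then form a sequence $k\ge\lambda_1\ge\dots\ge\lambda_n\ge0$ that decreases strictly at $S$. Subtracting $|\{j\in S:j\ge i\}|$ from $\lambda_i$ leaves an arbitrary partition in an $n\times(k-|S|)$ box. So
$$F_{n,S}\longmapsto q^{\Sigma S}\binom{k+n-|S|}{n}_qx^n,\tag{15}$$
which is zero for $k<|S|$. By the $q$-binomial theorem, multiplying by $t^k$ and summing over $k$ gives $t^{|S|}q^{\Sigma S}x^n/(t;q)_{n+1}$. Applying this to (7) proves Corollary 4.

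Now let $k\to\infty$ in (15) and replace $x$ by $(1-q)x$. This gives a ring homomorphism
$$F_{n,S}\longmapsto q^{\Sigma S}\frac{x^n}{[n]_q!},$$
which sends $H(r)$ to $\exp_q(rx)$. Multiplying (13) by $i$, summing over $i$, and using $\chi(n)=0$ gives $\Sigma\,\mathrm{Dex}(\pi)=\mathrm{maj}(\pi)-\mathrm{exc}(\pi)$, as in [SW1]. So Theorem 2 follows from (5) and (6) once we show that $\mathbf V\mapsto V_q$ and $\mathbf V'\mapsto V_q'$.

Let $P^A_m$ and $P^B_m$ be the sums of $\mathrm{wt}(W)q^{\Sigma S_{BA}(W)}$ over the words of length $m$ that begin with $A$ and end with $A$ and $B$, respectively. We need $P^B_{n+2}=Q_n$. Appending a letter gives
$$P^A_{m+1}=uP^A_m+(uv-s)q^mP^B_m,\qquad P^B_{m+1}=P^A_m+vP^B_m.$$
Eliminating $P^A$ gives
$$P^B_{m+2}=(u+v)P^B_{m+1}-\big(uv+(s-uv)q^m\big)P^B_m.$$
This is the recurrence (4), and $P^B_2=1$, $P^B_3=u+v$. ∎

**Example.** The nine derangements of $[4]$ have the following weights.

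| $\pi$ | 2341 | 4123 | 2413 | 3142 | 3412 | 4312 | 2143 | 3421 | 4321 |
|---|---|---|---|---|---|---|---|---|---|
| $\mathrm{cw}$ | $su^2$ | $sv^2$ | $suv$ | $suv$ | $s^2$ | $s^2$ | $s^2$ | $s^2$ | $s^2$ |
| $\mathrm{maj}-\mathrm{exc}$ | 0 | 0 | 0 | 2 | 0 | 1 | 2 | 3 | 4 |

This agrees with Theorem 2, which gives
$$sQ_2+s^2\binom42_q=s\big(u^2+v^2+(1+q^2)uv\big)+s^2(1+q+q^2+q^3+q^4).$$

## 7. Consequences

**The Tirrell–Zhuang theorem as a case of Theorem 1.** Put $s=u=v=r=1$. Then $\tau=(1-a)(1+b)$, $\delta=\tau^2$, $\kappa=\tau(1+a+b)$ and $U_k=(k+1)\tau^k$. The right side of (2) becomes $\sum_kt^k/(1-k(a+b))$. Multiply its degree-$n$ part by $((1-t)x)^n/n!$ and sum over $n$. With $\lambda_1=a+b$ and $\lambda_2=t(a+b)$, this gives
$$\sum_{\pi\ne\emptyset}(\lambda_1\lambda_2)^{\mathrm{pk}(\pi)}(a+bt)^{\mathrm{dasc}(\pi)}(at+b)^{\mathrm{ddes}(\pi)}\frac{x^n}{n!}=\frac{e^{\lambda_1x}-e^{\lambda_2x}}{\lambda_1e^{\lambda_2x}-\lambda_2e^{\lambda_1x}}.$$
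This is the closed form of the first identity in (1).

**A symmetry on every conjugacy class.** Cutting a word of $\mathcal W$ at the positions in $S_{BA}$ leaves blocks $A^iB^j$ with $i,j\ge1$. The blocks of a given length $l$ have total weight $\sum_{i+j=l}u^{i-1}v^{j-1}$, so $\mathbf V$ is symmetric in $u$ and $v$. By the $\mathrm{Dex}$ version of (8), the tuples
$$(\mathrm{Dex},\mathrm{cpk},\mathrm{cdasc},\mathrm{cddes})\quad\text{and}\quad(\mathrm{Dex},\mathrm{cpk},\mathrm{cddes},\mathrm{cdasc})$$
are equidistributed on every conjugacy class. This refines the palindromicity results of both [SW1] and [CJZ].

**A refined $(-1)$-evaluation.** For $u=1$ and $v=-1$, the recurrence (4) gives $Q_{2m+1}=0$ and $Q_{2m}=\prod_{j=1}^m\big(1-(1+s)q^{2j}\big)$. Theorem 2 with $r=0$ therefore gives
$$\sum_{\pi\text{ a derangement}}(-1)^{\mathrm{cddes}(\pi)}s^{\mathrm{cpk}(\pi)}q^{\mathrm{maj}(\pi)-\mathrm{exc}(\pi)}\frac{x^n}{[n]_q!}=\Big(\sum_{m\ge0}(1+s;q^2)_m\frac{x^{2m}}{[2m]_q!}\Big)^{-1}.$$
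At $s=q=1$ this is the evaluation $\sec x$ of [TZ].
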